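\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\vep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\title[Topological centralizers beyond structural stability]
{Topological centralizers and uniqueness of conjugacies beyond structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

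\begin{document}

\begin{abstract}
We study the homeomorphisms that commute with a $C^1$-generic diffeomorphism $f$ of a closed
manifold $M$, with no hyperbolicity assumption. On the open set of orbits going from a repeller
to an attractor they are governed by one integer, $\delta=s+u-\dim M$, where $s$ is the strong
stable dimension of the attractor and $u$ is the strong unstable dimension of the repeller.
If $\delta<0$, every commuting homeomorphism is a power of $f$ on this set. If $\delta=0$, the
identity component of the centralizer acts trivially on it. If $\delta>0$, the centralizer contains
the group of compactly supported homeomorphisms of $\RR^\delta$. This decides which generic tame
diffeomorphisms commute with a non-trivial flow. It also gives open sets of diffeomorphisms with
dense wandering set in which the generic element commutes with no homeomorphism other than its powers.
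\end{abstract}

\maketitle

\section{Introduction}

A topological conjugacy between two dynamical systems is unique up to composition with a
homeomorphism that commutes with the first one. To know how far conjugacies are determined by
the dynamics of a diffeomorphism $f$ is therefore to know its \emph{$C^0$-centralizer}
\[
Z^0(f)=\{g\in\Homeo(M) : g\circ f=f\circ g\}.
\]
Smale \cite{Sm} asked whether a typical diffeomorphism commutes only with its own powers. For
commuting \emph{diffeomorphisms} the question was studied by Kopell \cite{Ko} and by Palis and Yoccoz
\cite{PY}, among others. It was answered in the $C^1$-topology by Bonatti, Crovisier and Wilkinson
\cite{BCW}, whose theorem also excludes bi-Lipschitz symmetries. These works rely on eigenvalues,
normal forms or distortion, none of which is preserved by a homeomorphism.

For commuting homeomorphisms the answer depends on the dynamics. Walters \cite{Wal} showed that
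expansive maps have discrete $C^0$-centralizer, and Rocha \cite{Ro} found open sets of Anosov
diffeomorphisms for which it is not trivial. Rocha and Varandas \cite{RV1} proved that a structurally
stable diffeomorphism has discrete $C^0$-centralizer only if it is Anosov. In all other cases they obtain
a continuum of symmetries by sliding wandering points along intersections of stable and unstable
manifolds. Outside uniform hyperbolicity much less is known; see \cite{Pe} for perturbations of toral
automorphisms with two-dimensional center.

The theorem of Rocha and Varandas suggests that wandering open sets always produce symmetries.
We show that this is not so, and we identify the quantity that matters. Let $f$ be $C^1$-generic,
let $A$ be an attractor and let $R$ be a repeller, hyperbolic or not. A symmetry that fixes $A$ pointwise
can move the points of its basin only along \emph{strong} stable leaves (Theorem~\ref{thm:attractor}).
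This holds even when the stable manifolds of all periodic points of $A$ have larger dimension than
these leaves. The same is true of $R$ and its strong unstable leaves. The symmetries of the orbits from
$R$ to $A$ are then controlled by the expected dimension of the intersection of the two strong foliations
(Theorem~\ref{thm:main}). When this dimension is negative, every commuting homeomorphism is a power of
$f$ on these orbits.

The difficulty is that a commuting homeomorphism has no prescribed modulus of continuity. The group
$\Homeo(M)$ is not a countable union of compact sets, so the compactness argument of \cite{BCW} is not
available. One needs features of the dynamics that persist under perturbation and that every
homeomorphism must respect. Our main one is a \emph{finger}: a thin fold of definite length in an
otherwise flat sheet of a stable manifold. We show that, in the absence of domination, fingers accumulate
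at every point of the local stable manifold, and that a symmetry cannot move them across the strong stable leaves.
Their construction uses two classical ideas: the creation of tangencies from lack of domination
\cite{PS,Wen}, and Newhouse's oscillations at a tangency \cite{Ne}.

Our results have two limitations. They concern basins of isolated attractors and repellers, so they
describe the whole manifold for tame diffeomorphisms but say nothing about non-isolated quasi-attractors.
Also, when the expected dimension is zero we prove that there are no continuous symmetries, but we do not
decide whether the centralizer is discrete.

Section~\ref{sec:prelim} collects the results that we use, and Section~\ref{sec:statements} contains the
statements. Theorem~\ref{thm:attractor} is proved in Sections~\ref{sec:powers} and~\ref{sec:fingers},
and Theorem~\ref{thm:main} in Section~\ref{sec:between}. Section~\ref{sec:examples} shows that all
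cases occur.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a closed connected Riemannian manifold of dimension at least two, and $d$ is its
distance. A property is \emph{generic} if it holds on a residual subset of $\Diff^1(M)$. The group $Z^0(f)$
carries the uniform topology, and $G(f)$ denotes its identity component. We write $\cO(x)$ for the orbit of $x$.
The \emph{index} of a hyperbolic periodic point is the dimension of its stable manifold. Paths in a stable
manifold are always assumed continuous for its manifold topology.

\subsubsection*{Attractors and strong stable leaves}

An \emph{attractor} is a transitive compact set $A=\bigcap_{n\ge0}f^n(U)$, where $U$ is open and
$f(\overline U)\subset U$. We allow $A=M$. Its basin is the open set $B^+(A)=\bigcup_{n\geq 0}f^{-n}(U)$.
A \emph{repeller} $R$ is an attractor of $f^{-1}$, and its basin is denoted by $B^-(R)$.

Let $s(A)$ be the largest dimension of a uniformly contracted bundle $E^{ss}$ that appears in a dominated
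splitting $T_AM=E^{ss}\oplus E'$, where either bundle may be zero. Define $u(R)$ in the same way using $f^{-1}$.
If $s(A)<\dim M$, we write
\begin{equation}\label{eq:splitting}
T_AM=E^{ss}\oplus E_1\oplus F,
\end{equation}
where $E_1$ is the bundle that follows $E^{ss}$ in the finest dominated splitting of $A$
(see \cite[Appendix~B]{BDV}). Thus $E_1$ has no dominated splitting and $E^{ss}\oplus E_1$ is not uniformly
contracted.

The bundle $E^{ss}$ extends uniquely to a continuous invariant bundle on $B^+(A)$. It is tangent to an
invariant continuous foliation $W^{ss}$ with $C^1$ leaves \cite{HPS}, whose leaves are points if $s(A)=0$.
On a forward invariant neighborhood $U_0$ of $A$ the local leaves $W^{ss}_{\loc}(x)$ are closed discs of
fixed size. They are uniformly contracted, they depend continuously on $x$ and $f$ in the $C^1$-topology,
and $W^{ss}(x)=\bigcup_n f^{-n}(W^{ss}_{\loc}(f^nx))$. A backward induction along the orbit gives
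$\vep_0>0$ such that, for $x\in U_0$,
\begin{equation}\label{eq:local}
y\in W^{ss}(x)\ \text{ and }\ \sup_{n\ge0}d(f^nx,f^ny)\le\vep_0
\quad\Longrightarrow\quad y\in W^{ss}_{\loc}(x).
\end{equation}
The corresponding foliation of $B^-(R)$ is denoted by $W^{uu}$.

\subsubsection*{Generic diffeomorphisms}

A generic $f$ and its inverse have the following properties. Here $H(p)$ is the homoclinic class of $p$.
\begin{itemize}
\item[(G1)] All periodic orbits are hyperbolic. Every attractor contains periodic points and is the
homoclinic class of each of them \cite{BC}.
\item[(G2)] For every periodic point $q$, the closure of $W^s(\cO(q))$ is Lyapunov stable for $f^{-1}$
\cite{CMP,Cr}. Hence, if $q$ lies in an attractor $A$, then $W^s(\cO(q))$ is dense in $B^+(A)$.
\item[(G3)] If $H(p)$ is not hyperbolic, then $p$ is homoclinically related to periodic orbits with a Lyapunov
exponent arbitrarily close to $0$. If $H(p)$ has a dominated splitting $E\oplus E'$, where $E$ is not uniformly
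contracted and $\dim E$ is at most the index of $p$, then $H(p)$ contains periodic orbits of index $\dim E$
whose largest exponent along $E$ is arbitrarily close to $0$ \cite[Main Theorem and Theorem~A]{Wang}.
\item[(G4)] If $H(p)$ is not a single orbit, then $p$ is homoclinically related to periodic orbits whose
eigenvalues are real, positive and simple, and whose exponents are arbitrarily close to those of $p$
\cite{BDP,ABCDW}.
\end{itemize}
A generic diffeomorphism is \emph{tame} if it has finitely many chain recurrence classes. In that case the
basins of its attractors have dense union, and so do the basins of its repellers \cite{BC}.

Since the boundary of an open set is nowhere dense, we also have the following principle.
\begin{itemize}
\item[(B)] Given countably many open subsets of $\Diff^1(M)$, a generic $f$ belongs to each of them
whose closure contains $f$.
\end{itemize}
Our open sets will be defined using continuations of periodic orbits, hyperbolic sets and local leaves,
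together with countably many parameters. These continuations exist only locally in $\Diff^1(M)$, but countably
many local choices suffice because this space is second countable. We say that a property holds
\emph{robustly} at $f$ if it holds on a neighborhood of $f$.

\subsubsection*{Perturbations of the derivative}

Franks' lemma \cite{Fr} says that a small change of the derivative on a finite set is realized by a $C^1$-small
perturbation. The perturbation is supported in any given neighborhood of the set, agrees with $f$ on the set,
and can be taken affine in charts near it.

We also use a theorem of Bonatti, Gourmelon and Vivier \cite{BGV}; see also \cite{BDP,BB}. Given $k$, $K$ and
$\vep>0$, there is $\ell$ with the following property. If a $k$-dimensional linear cocycle over a periodic
orbit is bounded by $K$ together with its inverse, has period at least $\ell$, and has no $\ell$-dominated
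splitting, then it has an $\vep$-perturbation whose eigenvalues at the period all have the same modulus.
After a further, arbitrarily small, perturbation, \emph{some power of the return map is a homothety}. To see this,
rescale so that the common modulus is one, pass to the rational canonical form, and approximate the polynomial of each
companion block by a real polynomial whose roots are distinct roots of unity.

\section{Statement of the main results}\label{sec:statements}

\subsection*{Orbits from a repeller to an attractor}

For an attractor $A$ and a repeller $R$ whose basins intersect, put
\[
W(A,R)=B^+(A)\cap B^-(R)\qquad\text{and}\qquad\delta(A,R)=s(A)+u(R)-\dim M .
\]

\begin{maintheorem}\label{thm:main}
For a generic $f\in\Diff^1(M)$ the following holds whenever $W=W(A,R)$ is non-empty.
Write $\delta=\delta(A,R)$.
\begin{itemize}
\item[(a)] If $\delta<0$, then for every $g\in Z^0(f)$ there is $j\in\ZZ$ such that $g=f^j$ on $W$.
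\item[(b)] If $\delta=0$, then every $g\in G(f)$ is the identity on $W$.
\item[(c)] If $\delta>0$, then for every $x$ in an open and dense subset of $W$ the group $G(f)$ contains a
copy of $\Homeo_c(\RR^\delta)$ which fixes every point outside $W$, and under which the orbit of $x$ is an
open $\delta$-dimensional disc.
\end{itemize}
In all cases, $g(x)\in W^{ss}(x)\cap W^{uu}(x)$ for all $g\in G(f)$ and $x\in W$.
\end{maintheorem}

For a tame diffeomorphism, let $\delta(f)$ be the largest of the finitely many numbers $\delta(A,R)$.

\begin{maincorollary}\label{cor:tame}
Let $f$ be a generic tame diffeomorphism.
\begin{itemize}
\item[(a)] If $\delta(f)<0$, then $Z^0(f)=\{f^j:j\in\ZZ\}$. Thus a conjugacy from $f$ to any homeomorphism is
unique up to powers of $f$.
\item[(b)] If $\delta(f)=0$, then $Z^0(f)$ is totally disconnected.
\item[(c)] If $\delta(f)>0$, then $G(f)$ contains a copy of $\Homeo_c(\RR^{\delta(f)})$.
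\end{itemize}
In particular, $f$ commutes with a non-trivial continuous flow if and only if $\delta(f)>0$.
\end{maincorollary}

For a structurally stable diffeomorphism, $\delta(A,R)$ is the drop in unstable dimension from $R$ to $A$.
It is never negative, and its positivity is the condition under which symmetries are constructed in \cite{RV1}.
Transitive Anosov diffeomorphisms have $\delta(f)=0$, so by \cite{Ro} the conclusion of (a) fails in case (b).

\subsection*{The basin of one attractor}

The rigidity in Theorem~\ref{thm:main} comes from a result that involves only forward orbits.

\begin{maintheorem}\label{thm:attractor}
For a generic $f\in\Diff^1(M)$, every attractor $A$ and every $g\in Z^0(f)$ satisfy the following.
\begin{itemize}
\item[(i)] If $A$ is not hyperbolic, then $g$ coincides on $A$ with a power of $f$.
\item[(ii)] If $g$ is the identity on $A$, then $g(x)\in W^{ss}(x)$ for every $x\in B^+(A)$.
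\end{itemize}
\end{maintheorem}

An attractor with $s(A)=0$ is not hyperbolic, so we obtain at once:

\begin{maincorollary}
If $f$ is generic and $A$ is an attractor with $s(A)=0$, then every $g\in Z^0(f)$ coincides with a power
of $f$ on the whole basin of $A$.
\end{maincorollary}

\section{Symmetries of a non-hyperbolic attractor}\label{sec:powers}

In this section we prove Theorem~\ref{thm:attractor}(i). We distinguish two periodic orbits by counting the
periodic points that follow each of them for a long time. The creation of many periodic points from one
neutral orbit is a well-known device \cite{Ka,BDF}.

Let $A=H(p)$ be non-hyperbolic, let $q$ be homoclinically related to $p$, and let $q'\notin\cO(q)$ be any
periodic point. For a periodic point $a$, put
\[
N(a,\rho,T)=\{x\in M:\dist(f^ix,\cO(a))\le\rho\ \text{ for }|i|\le T\}.
\]
Fix a rational $\rho>0$ such that $\cO(q')$ is the only orbit that stays within $\rho$ of $\cO(q')$.

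\begin{lemma}\label{le:count}
If $f$ is generic, then for every $k\ge1$ there are $T,\tau\ge1$ such that
\begin{equation}\label{eq:count}
\#\big(\Fix(f^\tau)\cap N(q,1/k,T)\big)>\#\big(\Fix(f^\tau)\cap N(q',\rho,T)\big).
\end{equation}
\end{lemma}

\begin{proof}
By (B), it is enough to obtain \eqref{eq:count} robustly after a small perturbation. Let $\vep>0$ be small.
By (G3) and (G4), $q$ is homoclinically related to a periodic point $w\notin\cO(q')\cup\cO(q)$ that has
simple positive eigenvalues and an exponent in $(-\vep,\vep)$. Let $K$ be the union of $\cO(q)$, $\cO(w)$ and
two transverse heteroclinic orbits, one in each direction. This compact invariant set is disjoint from
$\cO(q')=\bigcap_TN(q',\rho,T)$. Fix $T$ such that $K\cap N(q',\rho,T)=\emptyset$.

By shadowing, a small neighborhood of $K$ contains periodic orbits $O_n$ that follow $\cO(q)$ for a fixed long
time and then turn $n$ times around $\cO(w)$. They meet the interior of $N(q,1/k,T)$ and avoid $N(q',\rho,T)$.
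After a small change of the derivative along $O_n$, the return map has the form $D^nC$. Here $D$ is the
diagonal return matrix of $w$, with decreasing entries, and $C$ does not depend on $n$ and has non-zero leading
principal minors. The traces of the exterior powers show that, for large $n$, the eigenvalues of $D^nC$ are real
and their moduli are comparable to those of $D^n$. Fix such an $n$. Multiplying the derivative at each point of $O_n$ by a
scalar in $(e^{-2\vep},e^{2\vep})$, we obtain an eigenvalue $\pm1$.

Let $\tau$ be twice the period of $O_n$. Franks' lemma gives a perturbation whose $\tau$-th iterate has an arc of
fixed points through each point of $O_n$. A further perturbation, as small as we like, produces any prescribed
number of hyperbolic fixed points on these arcs. So the left side of \eqref{eq:count} can be made robustly as
large as we wish.

The right side is finite for $f$, and it counts hyperbolic periodic points whose orbits avoid $O_n$. If the
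support of the perturbations is small enough, they are uniformly small and vanish near those orbits. By
compactness, the right side then does not increase, and this bound is also robust.
\end{proof}

Let $g\in Z^0(f)$ and suppose that $g(q)\in\cO(q')$. By uniform continuity there is $k$ such that
$g(N(q,1/k,T))\subset N(q',\rho,T)$ for all $T$. Since $g$ permutes $\Fix(f^\tau)$, this contradicts
\eqref{eq:count}. Thus $g$ preserves every periodic orbit homoclinically related to $p$.

The class $H(p)$ is the closure of an increasing union of horseshoes homoclinically related to $p$, each
conjugate to an infinite irreducible shift of finite type. The map $g$ preserves each of them, because periodic
points are dense there. An automorphism of such a shift that preserves all periodic orbits is a power of the
shift (Boyle and Krieger \cite{BK}; see also \cite[Theorem~1]{RV2}). The horseshoes are infinite and nested, so
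the power is the same on all of them. This proves Theorem~\ref{thm:attractor}(i).

\section{Fingers and strong stable leaves}\label{sec:fingers}

In this section we prove Theorem~\ref{thm:attractor}(ii). The statement is clear for a periodic sink, so we
assume that $A$ has the splitting \eqref{eq:splitting}. Put $s=s(A)$ and $d_1=\dim E_1$.

\subsection{A periodic point of small index}

\begin{lemma}\label{le:index}
If $f$ is generic, then $A$ contains a periodic point $q$ with simple positive eigenvalues whose index is
$s+j$, where $0\le j<d_1$.
\end{lemma}

\begin{proof}
All indices in $A$ are at least $s$. Suppose that they are all at least $s+d_1$. By (G3), applied to
$E^{ss}\oplus E_1$, and by Franks' lemma, an arbitrarily small perturbation creates a hyperbolic periodic orbit
of index less than $s+d_1$ in the trapping region $U$ of $A$. This is an open condition, and $U$ can be chosen
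in a fixed countable family. By (B), $f$ itself has such an orbit in $U$, hence in $A$, a contradiction.
The condition on the eigenvalues follows from (G4).
\end{proof}

If $j=0$, then $W^s(q)$ is a single strong stable leaf and there will be little to prove. The next two
subsections treat the case $0<j<d_1$. To simplify the notation we take $q$ to be a fixed point. For a periodic
point one linearizes along its orbit and uses multiples of the period in Step~3 below.

\subsection{Fingers}

Fix a small $r_0>0$, and let $\Delta$ be the path component of $q$ in $W^s(q)\cap\overline{B(q,2r_0)}$. We may
assume that $\Delta\subset U_0$, that $\Delta$ and the strong stable leaves in it are almost flat, and that any two
points of $\Delta$ have $\vep_0$-close forward orbits. In particular:
\begin{itemize}
\item two points of $\Delta\cap B(q,r_0)$ are joined in $\Delta$ by a path of length at most twice their distance;
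\item $W^{ss}(x)\cap\Delta\subset W^{ss}_{\loc}(x)$ for every $x\in\Delta$, by \eqref{eq:local}.
\end{itemize}
We continue points of $\Delta$ to nearby diffeomorphisms by means of a continuous family of parametrizations of
the local stable manifold.

\begin{definition}\label{def:finger}
Let $x\in\Delta\cap B(q,r_0/10)$ with $x\ne q$, let $\kappa,\eta,\rho>0$, and let $k\ge1$. We say that $f$ has a
\emph{finger of type $(x,\kappa,\eta,\rho,k)$} if there is a path $\gamma$ in $W^s(q)$ with the following properties.
\begin{itemize}
\item[(F1)] The path $\gamma$ starts at a point of $W^u(q)$, stays in $B(q,4d(x,q))$, and passes through two
points $z_1,z_2\in B(x,1/k)$.
\item[(F2)] No path in $W^s(q)\cap B(x,\eta)$ joins $z_1$ to $z_2$.
\item[(F3)] Let $S$ be the path component of $W^s(q)\cap B(q,r_0)$ that contains $\gamma$. If
$x'\in\Delta\cap B(q,r_0/2)$ and $\dist(x',W^{ss}_{\loc}(x))\ge\kappa$, then any two points of $S\cap B(x',\rho)$
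are joined by a path in $W^s(q)\cap B(x',10\rho)$.
\end{itemize}
\end{definition}

Thus the sheet $S$ is folded near $x$, and it is not folded away from the strong stable leaf of $x$.
It is essential in the next lemma that $\eta$ does not depend on $\rho$ or $k$.

\begin{lemma}\label{le:finger}
Given $x$ and $\kappa$, there is a rational $\eta>0$ with the following property. For every
$\rho<\min(\kappa,r_0)/100$ and every $k$, there are diffeomorphisms arbitrarily $C^1$-close to $f$ that robustly
have a finger of type $(x,\kappa,\eta,\rho,k)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{le:finger}}

Since the eigenvalues of $q$ are simple and $j\ge1$, the manifold $W^s(q)$ also has a strong stable foliation $W^+$
of dimension $s+1$, which depends continuously on $f$. The leaves of $W^{ss}$ are hypersurfaces in those of $W^+$.
Choose a $C^1$ arc $\sigma\subset W^+(x)\cap\Delta$ that is transverse to these hypersurfaces and goes from a point
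$x_0\notin W^{ss}(q)$ to $x$. Take it so short that $\sigma\subset B(x,d(x,q)/10)$ and that the local strong
stable leaves through $\sigma$ lie within $\kappa/4$ of $W^{ss}_{\loc}(x)$. Choose a rational $\eta$ with
\[
0<3\eta<\dist\big(x,W^{ss}_{\loc}(x_0)\big).
\]
Every diffeomorphism close to $f$ has such an arc with the same $\eta$. Now fix $\rho$, $k$ and a small $\vep>0$,
which bounds the size of the perturbations up to a constant factor.

The set $A$ is a Hausdorff limit of periodic orbits homoclinically related to $q$. For any given $\ell$, only finitely
many of these orbits can have an $\ell$-dominated splitting inside $E_1$, since otherwise such a splitting would pass
to the limit. By \cite{BGV}, we may therefore fix a periodic orbit $O\ne\{q\}$, homoclinically related to $q$,
along which $Df|_{E_1}$ has an $\vep$-perturbation such that a power of the return map is a homothety.

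\medskip\noindent\emph{Step 1: the model.}
Make $f$ linear in a small chart around $q$ that is disjoint from $O$. We keep the notation $f$, $\Delta$, $x$,
$\sigma$ for the perturbed objects. The orbits of $q$ and $O$ are still homoclinically related, and the splitting
\eqref{eq:splitting} persists on the maximal invariant set of $U$. In the chart, $f$ is a diagonal matrix
$L=(L_a,\mu,L_c,L_y)$ with increasing entries, in coordinates
\[
(a,b,c,y)\in\RR^s\times\RR\times\RR^{j-1}\times\RR^{\dim M-s-j}.
\]
The dynamics extends these coordinates to a neighborhood of any compact part of $W^s(q)$, and identifies $W^s(q)$ with
$\RR^{s+j}=\{y=0\}$. The leaves of $W^{ss}$ are the sets where $(b,c)$ is constant, and those of $W^+$ are the
sets where $c$ is constant. All distances below are measured in $M$.

Write $x_0=(a_0,b_0,c_0)$ and $\sigma(r)=x_0+(\alpha(r),\beta(r),0)$ for $0\le r\le1$, with $\alpha(0)=0$ and
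$\beta(0)=0$. Let $\omega:\RR^j\to[0,1]$ be a smooth function which equals $1$ at $(b_0,c_0)$ and is supported in a small
closed ball $\Omega$ centered there. Define
\[
\pi(a,b,c)=\big(a+\alpha(\omega(b,c)),\ b+\beta(\omega(b,c)),\ c\big).
\]
This is a proper map of $W^s(q)$ to itself. It is the identity outside the interior of $Z=\RR^s\times\Omega$, and
$\pi(x_0)=x$. As $\Omega$ shrinks, $Z$ converges to the leaf of $x_0$ and $\pi(Z)$ converges to the union of the leaves through
$\sigma$. Since $\Delta$ is compact, for small $\Omega$ we have $x\notin Z$ and
\begin{equation}\label{eq:Z}
\dist(x,Z\cap\Delta)>2\eta,\qquad
(Z\cup\pi(Z))\cap\Delta\ \text{ lies within $\kappa/2$ of }W^{ss}_{\loc}(x).
\end{equation}

Let $\gamma_0$ be a path in $\Delta\cap B(q,3d(x,q))$ that goes from $q$ to $x_0$, then follows $\sigma$ to $x$, and
meets the leaf of $x_0$ only at $x_0$. For its first part one can take a segment in a chart that straightens this
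almost flat leaf. As $\Omega$ shrinks, $\gamma_0\cap Z$ shrinks to $x_0$, and $\pi$ maps points near $x_0$ to points
near $\sigma$. So we can fix $\Omega$ such that, in addition,
\begin{equation}\label{eq:gamma}
q\notin Z\qquad\text{and}\qquad\pi(\gamma_0)\subset B\big(q,\tfrac72 d(x,q)\big).
\end{equation}
Finally, fix closed balls $Q\subset Q'$ in $\RR^{s+j}$, centered at $q$, such that $\Delta\subset\operatorname{int}Q$,
$\pi(\partial Q)\cap\Delta=\emptyset$, and $Q'$ contains $\pi(Q)$ and the local leaves through $\Delta$. Our aim is to
produce an embedding of $Q$ in $W^s(q)$ that is uniformly close to $\pi$ as a map into $M$.

\medskip\noindent\emph{Step 2: a tangency with prescribed tangent space.}
Take a homoclinic orbit of $q$ that follows $O$ closely for many turns. Let $z=(0,0,0,y_0)$ be a point of this orbit
whose backward orbit stays in the chart. Then $T_zW^s(q)=E^{ss}(z)\oplus V$ for a $j$-dimensional subspace
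$V\subset E_1(z)$.

We claim that $V$ can be prescribed by a small perturbation. Along a stretch of the orbit near $O$, identify $E_1$ with the
corresponding bundle over $O$, and replace the derivative on $E_1$ by the perturbed cocycle of $O$. Leave it unchanged
on $E^{ss}$ and $F$. Insert an $\vep$-small rotation after each block whose product is a homothety. With enough
blocks, the total product on $E_1$ is a scalar times any given element of $SO(d_1)$. This group acts transitively on
$j$-planes, so Franks' lemma proves the claim. We let the orbit make many more turns around $O$ after the stretch. Then $z$
and the stretch lie outside $Q'$, and the perturbation can be supported away from $Q'$, from the chart and from the rest
of the orbit.

The bundles $E_1\oplus F$ and $F$ at $z$ depend only on the backward orbit of $z$, so they are the coordinate
subspaces. Hence $E_1(z)\subset\{a=0\}$, and $E_1(z)$ projects isomorphically onto the coordinates of $E_1(q)$.
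Since $j<d_1$, these coordinates include $b$, $c$ and the first unstable coordinate. Choose $V$ so that it projects
onto the span of the $c$-axes and the first unstable axis. Let $t$ denote the first coordinate of $y-y_0$. Then $(a,c,t)$
are linear coordinates on $T=T_zW^s(q)$, and
\begin{equation}\label{eq:T}
b=\lambda(a)\quad\text{on }T,
\end{equation}
where $\lambda$ is a linear form in $a$ alone.

\medskip\noindent\emph{Step 3: the sheet.}
Take a small disc $P\subset W^s(q)$ around $z$, and a small closed ball $B$ around $z$ in the chart. We require $B$ to be disjoint
from $Q'$, from the other points of the orbit of $z$, and from $f^n(P)$ for all $n\ge1$. If $\varphi$ is a diffeomorphism
supported in $B$, then $\varphi(P)$ lies in the stable manifold of $q$ for $f\circ\varphi^{-1}$.

Let $\varphi_0$ be $C^1$-close to the identity, supported in $B$, fix $z$, and map a neighborhood of $z$ in $P$ onto a
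neighborhood of $z$ in the plane $z+T$. Fix a smooth cutoff $\chi$, supported in $B$ and equal to $1$ near $z$. For
$\theta>0$ and $m\ge1$, put $\omega_m=\omega(\theta\mu^{-m}t,\,L_c^{-m}c)$ and
\[
\varphi_1=\mathrm{id}+\chi\cdot\big(L_a^m\alpha(\omega_m),\ \theta t+\mu^m\beta(\omega_m),\ 0,\ 0\big).
\]
Since $\|L_a^m\|\le\mu^m$, the $C^1$-distance from $\varphi_1$ to the identity is at most
\[
C\big(\theta+\mu^m+\mu^m\|L_c^{-m}\|\big),
\]
where $C$ does not depend on $\theta$ or $m$. The last two terms tend to zero with $m$, because $\mu$ is smaller than $1$ and
than every entry of $L_c$. We fix $\theta$ small and then take $m$ large. The diffeomorphism
$\tilde f=f\circ(\varphi_1\varphi_0)^{-1}$ is then as close to $f$ as we wish.

For $(a,b,c)\in Q$, let $p_m(a,b,c)$ be the point of $z+T$ whose $(a,c,t)$-coordinates are
$(L_a^ma,\,L_c^mc,\,\mu^mb/\theta)$. These points converge to $z$ uniformly on $Q$. So, for large $m$,
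\[
\psi=\tilde f^{-m}\circ\varphi_1\circ p_m
\]
is an embedding of $Q$ in the stable manifold of $q$ for $\tilde f$, which has the same dimension as $Q$. The points
$L^{-i}\varphi_1p_m(a,b,c)$ with $1\le i\le m$ are uniformly close to $Q'\cup\{f^{-i}z:i\ge1\}$. They therefore avoid the
supports of all the perturbations made after Step~1, and $\tilde f^{-m}$ acts here as $L^{-m}$. By \eqref{eq:T},
\[
\psi(a,b,c)=\Big(a+\alpha(\omega(b,c)),\ b+\beta(\omega(b,c))+\mu^{-m}\lambda(L_a^ma),\ c,\
L_y^{-m}\big(y_0+o(1)\big)\Big).
\]
The entries of $L_a$ are smaller than $\mu$, so $\psi$ converges uniformly to $\pi$ as $m\to\infty$.

Moreover, $\psi(q)=f^{-m}(z)$ is a transverse homoclinic point of $\tilde f$. Indeed, $\omega_m$ vanishes near $z$
because $q\notin Z$. So near $z$ the set $\varphi_1(z+T)$ satisfies $b=\lambda(a)+\theta t$, and it is a graph over $(a,b,c)$.

\medskip\noindent\emph{Step 4: verification.}
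Take $m$ so large that the uniform distance between $\psi$ and $\pi$ is much smaller than $\eta$, $\rho$, $1/k$ and
$d(x,q)$. Put
\[
\gamma=\psi\circ\gamma_0,\qquad z_1=\psi(x_0),\qquad z_2=\psi(x).
\]
Since $\pi(x_0)=\pi(x)=x$, property (F1) follows from \eqref{eq:gamma}.

Consider a path in $W^s(q)\cap B(q,r_0)$ that starts on $\gamma$. As long as it stays in $\psi(Q)$, it lifts to a path in
$Q$. The image of this lift under $\pi$ starts in $\Delta$ and stays in $W^s(q)\cap B(q,2r_0)$, so it stays in $\Delta$.
Hence the lift never reaches $\partial Q$. It follows that the whole path lifts, and that $S\subset\psi(Q\cap\pi^{-1}(\Delta))$.

A path from $z_1$ to $z_2$ in $W^s(q)\cap B(x,\eta)$ would lift to a path from $x_0\in Z$ to $x\notin Z$. The lift contains
a point $v\in\partial Z$, and $v=\pi(v)\in Z\cap\Delta$. By \eqref{eq:Z} we get $\psi(v)\notin B(x,\eta)$, a contradiction.
This proves (F2).

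Let $x'$ be as in (F3), and let $\psi(v)\in S\cap B(x',\rho)$. Then $\pi(v)\in\Delta\cap B(x',2\rho)$, so $\pi(v)\notin\pi(Z)$ by
\eqref{eq:Z}. Hence $v\notin Z$ and $v=\pi(v)$. Two such points $v$ are joined by a path in $\Delta\cap B(x',7\rho)$. This path
avoids $Z$, again by \eqref{eq:Z}, so $\pi$ fixes it and its image under $\psi$ lies in $B(x',8\rho)$. This proves (F3).

For every diffeomorphism close to $\tilde f$ there is an embedding of $Q$ in the stable manifold of the continuation of $q$
that is close to $\psi$. By transversality it maps a point near $q$ into the unstable manifold. All the estimates above
have room to spare, so they apply to this embedding with the same $\pi$. The finger is therefore robust. \qed

\subsection{Proof of Theorem~\ref{thm:attractor}(ii)}

Let $f$ be generic and let $g\in Z^0(f)$ be the identity on $A$. Since $g$ fixes $q$ and commutes with $f$, it restricts to a
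homeomorphism of $W^s(q)$ for the manifold topology. We first show that
\begin{equation}\label{eq:slide}
g(x)\in W^{ss}(x)\quad\text{for every }x\in W^s(\cO(q)).
\end{equation}
This is clear if $j=0$, so assume $j>0$. By Lemma~\ref{le:finger} and (B), $f$ itself has the fingers given by that lemma, for
all rational $\kappa$ and $\rho$, all $k$, and all $x$ in a countable dense subset of $\Delta\cap B(q,r_0/10)$.

Choose $r<r_0/10$ such that $g(B(q,4r))\subset B(q,r_0/2)$, and take $x\in B(q,r)\setminus\{q\}$ in this countable set.
Then $x'=g(x)$ lies in $\Delta\cap B(q,r_0/2)$. Suppose that $x'\notin W^{ss}_{\loc}(x)$. Choose a rational
$\kappa>0$ with $\kappa\le\dist(x',W^{ss}_{\loc}(x))$, and let $\eta$ be given by Lemma~\ref{le:finger}. By continuity we can choose
$\rho$, and then $k$, such that
\[
g^{-1}\big(B(x',10\rho)\big)\subset B(x,\eta)\qquad\text{and}\qquad g\big(B(x,1/k)\big)\subset B(x',\rho).
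\]
Take a finger of type $(x,\kappa,\eta,\rho,k)$. The initial point of $\gamma$ lies in $W^u(q)\subset A$, so $g$ fixes it. As
$g\circ\gamma$ stays in $B(q,r_0)$, it is contained in $S$. Thus $g(z_1)$ and $g(z_2)$ belong to $S\cap B(x',\rho)$. By (F3) they are
joined by a path in $W^s(q)\cap B(x',10\rho)$, and the preimage of this path under $g$ contradicts (F2). Hence
$g(x)\in W^{ss}_{\loc}(x)$. By continuity this holds near $q$ in $\Delta$, and \eqref{eq:slide} follows by iteration.

Now let $U_1\subset U_0$ be an open forward invariant neighborhood of $A$ on which $g$ moves points by at most $\vep_0$. By
\eqref{eq:slide} and \eqref{eq:local}, we have $g(x)\in W^{ss}_{\loc}(x)$ for every $x\in U_1\cap W^s(\cO(q))$. This is a closed condition
on $x$, so by (G2) it holds on all of $U_1$. Every orbit in the basin enters $U_1$, and the proof is complete. \qed

\section{Symmetries between a repeller and an attractor}\label{sec:between}

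\subsection{Proof of Theorem~\ref{thm:main}}

Each set $\Fix(f^n)$ is finite and invariant under $Z^0(f)$. So the connected group $G(f)$ fixes every periodic point, and
by (G1) it fixes $A$ and $R$ pointwise. Theorem~\ref{thm:attractor}(ii), applied to $f$ and to $f^{-1}$, gives the last assertion of
Theorem~\ref{thm:main}.

If $A\cap R\ne\emptyset$, then $A=R$ is both open and closed, so $A=R=M$. In that case $\delta\le0$ and $G(f)$ is trivial.
If moreover $\delta<0$, then $M$ is not hyperbolic and Theorem~\ref{thm:attractor}(i) applies.

From now on we assume $A\cap R=\emptyset$. Orbits in $W$ then converge, locally uniformly, to $A$ in the future and to $R$ in the past.
In particular, a small closed ball in $W$ has pairwise disjoint iterates, which form a locally finite family in $W$. Fix a countable
dense set $X\subset M$, independent of $f$.

We shall use the following perturbations. Let $Y'$ be a small open ball with pairwise disjoint iterates, lying in the basins of some
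attractor and some repeller, and let $\varphi$ be a diffeomorphism supported in $Y'$. For $f_\varphi=f\circ\varphi$, $p\in Y'$ and $n\ge1$ we have
\begin{equation}\label{eq:phi}
f_\varphi^{\,n}(p)=f^n(\varphi(p))\qquad\text{and}\qquad f_\varphi^{-n}(p)=f^{-n}(p).
\end{equation}
So inside $Y'$ the strong stable leaves are moved by $\varphi^{-1}$, while the strong unstable leaves do not move.

\medskip\noindent\emph{First case: $\delta<0$.}
Let $g\in Z^0(f)$ and $x\in X\cap W$. We show that $g(x)\in\cO(x)$.

We first place $g(x)$ in a compact part $\Sigma^s(f)$ of a strong stable leaf of dimension $s(A)$, taken from a countable list. If $A$ is
not hyperbolic, Theorem~\ref{thm:attractor} gives $i\in\ZZ$ with $g(x)\in W^{ss}(f^ix)$. For large $N$ we take
\[
\Sigma^s(f)=f^{-N}\big(W^{ss}_{\loc}(f^{N+i}x)\big).
\]
If $A$ is hyperbolic, then so is the attractor $A'=g(A)$, for otherwise Theorem~\ref{thm:attractor}(i) would give $A'=g^{-1}(A')=A$.
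Also $s(A')=s(A)$, since $g$ maps stable manifolds homeomorphically to stable manifolds. By expansiveness there are only countably
many conjugacies $h:A\to A'$. With $h=g|_A$ and $N$ large, we take
\[
\Sigma^s(f)=\bigcup\Big\{f^{-N}\big(W^s_{\loc}(h(\xi))\big):\ \xi\in A,\ f^Nx\in W^s_{\loc}(\xi)\Big\}.
\]
The points $\xi$ in this formula lie in one stable manifold, so $\Sigma^s(f)$ is a compact part of one leaf.

In both cases $g(x)\in\Sigma^s(f)$. The formulas make sense for nearby diffeomorphisms, where $h$ is continued by the structural stability of
hyperbolic sets, and they define an upper semicontinuous family of compact sets. Using $f^{-1}$ we define $\Sigma^u(f)\ni g(x)$ in the
same way.

Suppose that $g(x)\notin\cO(x)$. The point $g(x)$ lies in $W(g(A),g(R))$, and it is not in the closure of $\cO(x)$. So we can choose a closed
ball $Y$ around $g(x)$, from a fixed countable family, inside a ball $Y'$ as above that avoids $\cO(x)$. Let $\mathcal L^s$ and $\mathcal L^u$ be
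the leaves containing $\Sigma^s(f)$ and $\Sigma^u(f)$. In a chart, take $\varphi$ equal on $Y$ to the translation by a small vector $v$. The
perturbation $f_\varphi$ changes neither the orbit of $x$ nor the dynamics near the attractors and repellers involved. By \eqref{eq:phi}, a point
$p\in\Sigma^s(f_\varphi)\cap\Sigma^u(f_\varphi)\cap Y$ must therefore satisfy $p\in\mathcal L^u$ and $p+v\in\mathcal L^s$. Thus $v$ is a value of the
$C^1$ map
\begin{equation}\label{eq:difference}
(\mathcal L^s\cap Y')\times(\mathcal L^u\cap Y')\longrightarrow\RR^{\dim M},\qquad(p',p)\longmapsto p'-p.
\end{equation}
Its domain has dimension $\dim M+\delta<\dim M$, so its image has measure zero. Hence $f$ is a limit of diffeomorphisms satisfying the open
condition $\Sigma^s\cap\Sigma^u\cap Y=\emptyset$. There are countably many conditions of this form, so by (B) this one holds for $f$. But $g(x)$
lies in the intersection, a contradiction.

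We have shown that $g(x)\in\cO(x)$ for all $x\in X\cap W$. In particular $g(A)=A$, $g(R)=R$ and $g(W)=W$. Let $V\subset W$ be a small closed ball.
The connected set $g(V)$ lies in the locally finite disjoint union $\bigcup_jf^j(V)$, hence in a single $f^j(V)$. Then $g=f^j$ on $X\cap V$, and so
on $V$.

It remains to see that $j$ does not depend on $V$. Let $q\in A$ be periodic. By (G2) and the $\lambda$-lemma, the forward iterates of $V$
accumulate on $W^u(\cO(q))$, which is dense in $A$. So $g=f^j$ on $A$. As $s(A)<\dim M$, the set $A$ is infinite, and this determines $j$.
This proves (a).

\medskip\noindent\emph{Second case: $\delta=0$.}
Let $x\in X\cap W$, and consider the discs
\[
\Sigma^s=f^{-N}\big(W^{ss}_{\loc}(f^Nx)\big)\qquad\text{and}\qquad\Sigma^u=f^{N}\big(W^{uu}_{\loc}(f^{-N}x)\big).
\]
They depend continuously on $f$ in the $C^1$-topology. Let $Y\subset Y'\subset W$ be balls as above that avoid $\cO(x)$. The condition that
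$\Sigma^s$ and $\Sigma^u$ be transverse at all their intersections in $Y$ is open. The map \eqref{eq:difference} is now a $C^1$ map between manifolds
of the same dimension, so by Sard's theorem it has arbitrarily small regular values $v$. For these $v$ the condition holds for $f_\varphi$, and by (B)
it holds for $f$.

Letting $N$ and $Y$ vary, we see that $W^{ss}(x)$ and $W^{uu}(x)$ are transverse outside $\cO(x)$. Their intersection is therefore countable. It
contains the connected set $\{g(x):g\in G(f)\}$, which must be a single point. So $G(f)$ fixes $X\cap W$ pointwise, and (b) follows.

\medskip\noindent\emph{Third case: $\delta>0$.}
For $x\in X\cap W$, transversality of $E^{ss}(x)$ and $E^{uu}(x)$ is an open condition. By \eqref{eq:phi} it can be obtained with a map $\varphi$ that fixes $x$
and slightly changes the derivative there. By (B), the two foliations are transverse on an open and dense subset of $W$. At a point $x$ of this subset we
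adapt the construction of Rocha and Varandas \cite{RV1}.

Take coordinates $(\tau,y)\in\RR^\delta\times\RR^{\dim M-\delta}$ centered at $x$, with $E^{ss}(x)\cap E^{uu}(x)=\{y=0\}$. For small $y$, the plaques of
$W^{ss}$ and $W^{uu}$ through $(0,y)$ intersect in the graph of a $C^1$ map $\Gamma_y$, defined on a small cube of $\RR^\delta$ and continuous in $y$. Distinct
graphs are disjoint. By invariance of domain, $(\tau,y)\mapsto(\tau,\Gamma_y(\tau))$ is a topological chart. After rescaling, it identifies a neighborhood $V$ of
$x$ with $I\times J$, where $I=(-1,1)^\delta$ and $J=(-1,1)^{\dim M-\delta}$. Each set $I\times\{y\}$ lies in a plaque of both foliations. We may assume that
$\overline V\subset W$ and that its iterates are pairwise disjoint.

Fix a continuous function $r:J\to[0,1]$ with compact support and $r(0)=1$. Given $h\in\Homeo_c(I)$, extended by the identity to $\RR^\delta$, define a compactly
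supported homeomorphism of $V$ by
\[
h_V(\tau,y)=\big(r(y)\,h(\tau/r(y)),\ y\big),
\]
with $h_V(\tau,y)=(\tau,y)$ when $r(y)=0$. Let $\hat h$ be equal to $f^nh_Vf^{-n}$ on $f^n(V)$ for each $n\in\ZZ$, and to the identity elsewhere. The diameters of
the sets $f^n(I\times\{y\})$ tend to zero uniformly as $n\to\pm\infty$. So the displacement of $\hat h$ on $f^n(V)$ tends to zero, uniformly in $h$. It follows
that $\hat h$ is a homeomorphism that commutes with $f$, and that $h\mapsto\hat h$ is a continuous injective homomorphism. The group
$\Homeo_c(I)\cong\Homeo_c(\RR^\delta)$ is path connected by the Alexander trick, so its image lies in $G(f)$. The orbit of $x$ is $I\times\{0\}$.
This proves (c). \qed

\subsection{Proof of Corollary~\ref{cor:tame}}

There are finitely many sets $W(A,R)$, and their union is dense in $M$. Suppose that $\delta(f)<0$ and let $g\in Z^0(f)$. By Theorem~\ref{thm:main}(a), finitely
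many of the closed sets $\{g=f^j\}$ cover $M$. Any two of them meet in a finite set of periodic points. The complement of a finite set in $M$ is connected,
so one of these sets is $M$. This proves (a).

If $\delta(A,R)<0$ and $g\in G(f)$, then $g=f^j$ on $W(A,R)$ and on $A$, while $g$ is the identity on the infinite set $A$. So $j=0$. Together with
Theorem~\ref{thm:main}(b), this shows that $G(f)$ is trivial when $\delta(f)\le0$, which proves (b). Item (c) is Theorem~\ref{thm:main}(c). Finally, a flow
that commutes with $f$ lies in $G(f)$, and $\Homeo_c(\RR^\delta)$ contains non-trivial flows for $\delta>0$. \qed

\section{Some examples}\label{sec:examples}

Let $h$ be a robustly transitive diffeomorphism of a closed manifold $N$. Let $\nu$ be the time-one map of a north-south flow on $\mathbb S^k$, whose
contraction at the sink and expansion at the source are stronger than all the rates of $h$. The product $h\times\nu$ commutes with a non-trivial flow.

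Every $f$ that is $C^1$-close to $h\times\nu$ has exactly two chain recurrence classes, an attractor $A$ and a repeller $R$. They are normally hyperbolic copies of
$N$, on which the dynamics is $C^1$-close to $h$ \cite{HPS}. All other points are wandering, and they form the open and dense set $W(A,R)$.

\begin{example}
Let $h$ be the robustly transitive diffeomorphism of $\mathbb T^4$ constructed by Bonatti and Viana \cite{BV}. It robustly has no uniformly contracted or
expanded invariant bundle. Then $s(A)=u(R)=k$, so $\delta(f)=k-4$. For a generic $f$ near $h\times\nu$ on $\mathbb T^4\times\mathbb S^k$,
Corollary~\ref{cor:tame} gives the following.
\begin{itemize}
\item If $k\le3$, then $f$ commutes with no homeomorphism other than its powers.
\item If $k=4$, then $Z^0(f)$ is totally disconnected.
\item If $k\ge5$, then $Z^0(f)$ contains $\Homeo_c(\RR^{k-4})$.
\end{itemize}
In particular, a dense wandering set is compatible with uniqueness of conjugacies on a residual subset of an open set of diffeomorphisms.
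\end{example}

\begin{example}
Take $k=1$. If $h$ is Anosov, as in the product example of \cite{RV1}, then $\delta(f)=1$ and continuous symmetries survive perturbation. If instead $h$ is
Ma\~n\'e's robustly transitive diffeomorphism of $\mathbb T^3$ \cite{Ma}, then $s(A)=u(R)=2$ and $\delta(f)=0$. So a generic perturbation of $h\times\nu$ commutes with
no non-trivial flow.
\end{example}

\end{document}
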